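\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf Jet Schemes and Log Canonical Thresholds}

{\bf of Discriminants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

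Let $(X_0,0)\subset(\CC^n,0)$ be an isolated complete intersection
singularity of codimension $r$, where $1\leq r\leq n$. In the base of a
versal deformation of $X_0$, the points with singular fiber form a reduced
hypersurface $D$, the discriminant. If $\Delta$ is an equation of $D$, the
log canonical threshold $\lct_0(D)$ is the supremum of those $c$ for which
$|\Delta|^{-2c}$ is integrable near the origin. It depends only on $X_0$, and
its negative is the largest root of the Bernstein--Sato polynomial of
$\Delta$ (see \cite{kollar}).

For a simple singularity with Coxeter number $h$ one has
$\lct_0(D)=1/2+1/h$. This follows from Opdam's proof \cite{opdam} of the
conjecture of Yano and Sekiguchi. For an arbitrary singularity, the only lower
bound that we know of in the literature is the general one,
$\lct_0(D)\geq 1/{\rm mult}_0D$, which tends to zero as the Milnor number
grows. This leaves the problem of whether the threshold itself can tend to
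zero when the number of variables is fixed. We show that it cannot. Put
$$c(n,r)=\frac{r}{\binom{n}{r-1}\,(n+1)!}.$$

\begin{theorem}\label{local}
For every isolated complete intersection singularity $X_0$ of codimension $r$
in $\CC^n$, we have
$$\lct_0(D)>\frac{n+1}{n+1+r(r-1)}\,c(n,r).$$
If all the equations of $X_0$ vanish to order at least $d\geq 2$, then
$$\lct_0(D)\leq
\frac{r\binom{n+d}{n+1}}{\binom{n}{r-1}\,d^r(d-1)^{n+1-r}},$$
and the right-hand side tends to $c(n,r)$ as $d\to\infty$.
\end{theorem}

For $r=1$ the infimum of the thresholds is therefore $1/(n+1)!$. For
$r\geq 2$ we do not find the infimum exactly. The theorem determines it up to
the factor $1+r(r-1)/(n+1)$, which is less than $r$, and which tends to $1$
when $r$ is fixed and $n$ grows.

The method applies also to global discriminants, where the hypersurfaces may
have arbitrary singularities. Let $L$ be a very ample line bundle on a smooth
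connected projective variety $P$, and let $V=H^0(P,L)$. The sections with
singular zero scheme form the cone over the dual variety $P^{\vee}$. When this
is a hypersurface, we denote its reduced equation by $\Delta$, and its log
canonical threshold on $V$ by $\lct(\Delta)$.

\begin{theorem}\label{flag}
Let $P$ be a rational homogeneous variety of dimension $N$, embedded by $L$,
such that $P^{\vee}$ is a hypersurface. Then
$$\frac{\dim V}{(N+1)\min\{\deg P,\,\deg P^{\vee}\}}\leq\lct(\Delta)\leq
\frac{\dim V}{\deg P^{\vee}}.$$
\end{theorem}

The upper bound holds for every homogeneous polynomial of this degree on $V$.
Thus the threshold of $\Delta$ is within a factor $N+1$ of that bound. This
applies, for instance, to all hyperdeterminants \cite{gkz}. For comparison,
Ein and Musta\c{t}\u{a} \cite{em} proved that a homogeneous hypersurface of
degree $\delta$, whose singular locus has codimension $s$ in $V$, has
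threshold at least $\min\{1,s/\delta\}$. Dual varieties usually have $s=2$
(see \cite{wz} for hyperdeterminants).

Without any assumption of homogeneity, we still get a bound which is uniform
in the powers of a line bundle.

\begin{theorem}\label{general}
Let $P\subset\PP^M$ be a smooth connected variety of dimension $N\geq 1$, and
for $d\geq 2$ let $\Delta_d$ be the discriminant of $\cO_P(d)$. There is
$k\geq 0$, independent of $d$, such that
$$\lct(\Delta_d)\geq\frac{\binom{N+d}{N}}{(N+1)(d+k)^N\deg P}.$$
In particular, $\inf_d\lct(\Delta_d)>0$.
\end{theorem}

The proofs rest on the description of the log canonical threshold by jet
schemes, due to Musta\c{t}\u{a} \cite{mustata1,mustata2}. It reduces the
problem to bounding $m$ in terms of $c$, where $c$ is the codimension of a
component of the set of arcs along which $\Delta$ has order $m$. An arc is a
one-parameter family $F$ of equations, and the singular points of its fibers
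are defined by an ideal $\fa_F$.

We first show that when $F$ is general in its component, all tangent vectors
to the component lie in the integral closure of $\fa_F$. The argument is that
of Teissier's idealistic Bertini theorem \cite{teissier}. It follows that the
integral closure imposes at most $c$ linear conditions on sections. Next we
look for sections satisfying these conditions whose resultant has small order.
They exist because the resultant is semistable, by a theorem of Kempf
\cite{kempf}. This use of semistability goes back to Mumford \cite{mumford},
who related it to Lech's inequality \cite{lech} between multiplicity and
colength. Finally, we show that the order of such a resultant is at least $m$.

The first section deals with contact loci and their tangent spaces. The second
contains the estimates for resultants. We prove Theorems~\ref{flag} and
\ref{general} in the third section, and Theorem~\ref{local} in the fourth. We
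conclude with some examples and questions.

\section{Contact Loci and Integral Closure}

We work over $\CC$. For a vector space $V$, we identify the $m$th jet scheme
$V_m$ with the space of polynomials in $t$ of degree at most $m$ with
coefficients in $V$. Let $U\subseteq V$ be Zariski open and let $\Delta$ be a
nonzero polynomial on $V$. We denote by $\Cont^m_U(\Delta)$ the set of arcs
$F$ with $F(0)\in U$ and $\ord_t\Delta(F)=m$. This is the inverse image of a
locally closed subset of $V_m$. Its irreducible components and their
codimensions are by definition those of this subset.

The dimensions of jet schemes were computed from a log resolution in
\cite{mustata1}. We use the following consequence of that method, proved in
\cite{mustata2}. For the formulation in terms of contact loci, see \cite{elm}.

\begin{theorem}[\cite{mustata2,elm}]\label{jets}
If $\Delta$ has a zero in $U$, then
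$$\lct(U,\Delta)=\min_{m\geq 1}\frac{\codim\Cont^m_U(\Delta)}{m}.$$
\end{theorem}

Let $O=\CC[t]_{(t)}$, and put $W_O=W\otimes_{\CC}O$ for a vector space $W$. A
lattice in $W_O$ is an $O$-submodule of finite colength.

For the rest of this section and in the next one, $P$ is a smooth connected
projective variety of dimension $N$, $L$ is very ample, and $V=H^0(P,L)$. We
assume that the dual variety is a hypersurface, with reduced equation
$\Delta$. Let $J^1L$ be the bundle of first order principal parts of $L$. A
section $F$ of $L$ determines a section $j^1F$ of $J^1L$, and $\Delta(F)=0$ if
and only if $j^1F$ has a zero.

For $F\in V_O$, let $\fa_F$ be the ideal of the zero scheme of $j^1F$ on
$P_O=P\times\Spec O$. In a local trivialization of $L$, it is generated by $F$
and its partial derivatives along $P$. If $\Delta(F)\neq 0$, then this zero
scheme is supported on $\{t=0\}$. For a vector bundle $E$ on $P$, we put
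$$T_F(E)=H^0(P_O,\overline{\fa_F}\cdot E)\subseteq H^0(P,E)_O,$$
where the bar denotes integral closure.

\begin{proposition}\label{tangent}
If $\Cont^m_U(\Delta)$ has an irreducible component of codimension $c$, then
there is $F\in V_O$ with $F(0)\in U$ and $\ord_t\Delta(F)=m$, such that
$T_F(L)$ has colength at most $c$ in $V_O$.
\end{proposition}

\begin{proof}
The image of the component in $V_{m+1}$ is locally closed of codimension $c$,
and it is invariant under translation by $t^{m+1}V$. Let $C$ be a nonempty
smooth affine open subset of this image. We may write
$\Delta(F(t))=t^mu(F,t)$, where $u$ is regular on $C\times\AA^1$ and has no
zero on $C\times\{0\}$. Let $Y$ be the open subset of $C\times\AA^1\times P$
where $u\neq 0$. Let $\Phi$ be the tautological section of $L$ on $Y$, and let
$\fa$ be the ideal generated locally by $\Phi$ and its derivatives along $P$.
The zero set of $\fa$ lies in $\{t=0\}$.

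Let $Y'$ be the normalized blow-up of $\fa$. There are finitely many prime
divisors $Z$ on $Y'$ with $\ord_Z(\fa)>0$, and after shrinking $C$ we may
assume that all of them dominate $C$. Let $\theta$ be a vector field on $C$.
Since $L$ is pulled back from $P$, the derivative $\theta\Phi$ is a section of
$L$ on $Y$. We claim that for every such $Z$,
\begin{equation}\label{bertini}
\ord_Z(\theta\Phi)\geq\ord_Z(\fa).
\end{equation}

Work in an analytic neighbourhood of a general point of $Z$. There $Y'$ is
smooth, and $Z$ is smooth over $C$. Since $t$ vanishes on $Z$, we can choose an
equation $z$ for $Z$ such that $t=z^a$, with $a\geq 1$. The map to
$C\times\CC$ given by the projection and by $z$ is a submersion. Hence
$\theta$ lifts to a holomorphic vector field $\widetilde\theta$ with
$\widetilde\theta z=0$. In particular $\widetilde\theta t=0$, and
$\widetilde\theta$ does not decrease the order along $Z$. Choose local
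coordinates $x_1,\ldots,x_N$ on $P$ and a local trivialization of $L$. The
chain rule gives
$$\widetilde\theta\Phi=\theta\Phi+\sum_{i=1}^N
\frac{\partial\Phi}{\partial x_i}\,\widetilde\theta x_i.$$
The functions $\widetilde\theta x_i$ are holomorphic, while $\Phi$ and the
$\partial\Phi/\partial x_i$ lie in $\fa$. This proves (\ref{bertini}).

It follows that $\theta\Phi$ is a section of $\overline{\fa}\cdot L$. Fix
$F\in C$. An equation of integral dependence can be restricted to the fiber
over $F$. On this fiber $\theta\Phi$ is the tangent vector
$\theta(F)\in V_{m+1}$. Therefore the tangent space of $C$ at $F$ is contained
in $T_F(L)$. This tangent space contains $t^{m+1}V$, so that
$t^{m+1}V_O\subseteq T_F(L)$. Consequently $V_O/T_F(L)$ is a quotient of the
normal space of $C$ at $F$, which has dimension $c$.
\end{proof}

The bound passes from $L$ to other bundles as follows.

\begin{lemma}\label{transfer}
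Suppose that $\Delta(F)\neq 0$ and that $T_F(L)$ has colength at most $c$.
\begin{enumerate}
\item[i)] If $A$ is a globally generated line bundle, then
$T_F(L\otimes A^{-1})$ has colength at most $c$.
\item[ii)] If $(J^1L)^{\vee}\otimes L$ is globally generated, then
$$T'=\{G\in V_O\mid j^1G\in T_F(J^1L)\}$$
has colength at most $(N+1)c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_k$ be the valuations given by the exceptional divisors of the
normalized blow-up of $\fa_F$. A section $s$ lies in $T_F(E)$ if and only if
$v_i(s)\geq v_i(\fa_F)$ for all $i$. The center of $v_i$ lies in
$P\times\{0\}$, and we choose a closed point $p_i$ on it.

For i), take $a\in H^0(P,A)$ which does not vanish at any $p_i$. Then
$s\in T_F(L\otimes A^{-1})$ if and only if $as\in T_F(L)$. Thus multiplication
by $a$ embeds the quotient in question in $V_O/T_F(L)$.

For ii), take sections $\xi_0,\ldots,\xi_N$ of $(J^1L)^{\vee}\otimes L$ which
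form a basis of the fiber at every $p_i$. Then $G\in T'$ if and only if
$\xi_j(j^1G)\in T_F(L)$ for all $j$. Hence $V_O/T'$ embeds in
$(V_O/T_F(L))^{N+1}$.
\end{proof}

\section{Orders of Vanishing of Resultants}

We fix an algebraic closure $K$ of $\CC(t)$ and an extension $\ord$ of
$\ord_t$ to $K$. The first lemma gives elements of a lattice on which an
invariant polynomial has small order.

\begin{lemma}\label{stable}
Let $\Gamma$ be a connected semisimple group, and let $W_1,\ldots,W_k$ be
irreducible representations of $\Gamma$, not necessarily distinct. Let $R$ be a
nonzero $\Gamma$-invariant polynomial on $\bigoplus_iW_i$, homogeneous of
degree $d_i$ on $W_i$. If $T_i\subseteq(W_i)_O$ are lattices of colength
$c_i$, then there is $s\in\bigoplus_iT_i$ with
$$\ord R(s)\leq\sum_{i=1}^k\frac{d_ic_i}{\dim W_i}.$$
\end{lemma}

\begin{proof}
The group $H=\prod_i\SL(W_i)$ acts on the space of polynomials of multidegree
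$(d_1,\ldots,d_k)$. Kempf \cite{kempf} proved that if the orbit closure of a
nonzero vector under a semisimple group contains $0$, then the stabilizer of
this vector lies in a proper parabolic subgroup. A proper parabolic subgroup of
$H$ preserves a nonzero proper subspace of some $W_i$, so it cannot contain the
image of $\Gamma$. Hence $0\notin\overline{H\cdot R}$. There is therefore a
homogeneous $H$-invariant polynomial $I$, of some degree $b>0$, with
$I(R)\neq 0$.

Choose an endomorphism $g_i$ of $(W_i)_O$ with image $T_i$, so that
$\ord\det g_i=c_i$. Over $K$ we write $g_i=\tau_ih_i$, with $\det h_i=1$ and
$\ord\tau_i=c_i/\dim W_i$. If $g=(g_1,\ldots,g_k)$, then
$$I(R\circ g)=I(R)\prod_i\tau_i^{bd_i}.$$
Let $e$ be the smallest order of a coefficient of $R\circ g$. The left-hand
side has order at least $be$, and therefore $e\leq\sum_id_ic_i/\dim W_i$. For
a general $s'\in\bigoplus_iW_i$ we have $\ord R(gs')=e$, and we take $s=gs'$.
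\end{proof}

The next two lemmas give inequalities in the opposite direction. Since $P$ is
projective, every $p\in P(K)$ specializes to a point of $P(\CC)$. For
$s\in H^0(P,E)\otimes K$, we denote by $\ord s(p)$ the smallest order of a
component of $s(p)$ in a frame of $E$ around this point. If $s\in T_F(E)$, then
\begin{equation}\label{dominated}
\ord s(p)\geq\ord j^1F(p)\quad\text{for every } p\in P(K).
\end{equation}
When $\Delta(F)\neq 0$, the right-hand side is finite.

\begin{lemma}\label{pencil}
Let $E$ be a vector bundle on $P$ and $W\subseteq H^0(P,E)$ a subspace. Let $R$
be a homogeneous polynomial on $W$ which vanishes precisely on the sections
having a zero. Suppose that $\Delta(F)\neq 0$, and that the zero scheme of
$w\in W_O$ is defined by $\fa_F$. Then $\ord R(w)\leq\ord R(s)$ for every
$s\in W_O\cap T_F(E)$.
\end{lemma}

\begin{proof}
We may assume that $R(s)\neq 0$. Let $\tau\in K$ have positive order. By
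(\ref{dominated}), for every $p\in P(K)$ we have
$$\ord\,(w+\tau s)(p)=\ord w(p)<\infty.$$
Hence $w+\tau s$ has no zero, and $R(w+\tau s)\neq 0$. All the roots of the
polynomial $\tau\mapsto R(w+\tau s)$ therefore have order at most zero. Its
constant term is $R(w)$ and its leading coefficient is $R(s)$, so the product
of the roots is $\pm R(w)/R(s)$. The assertion follows.
\end{proof}

We recall the definition of resultants (see \cite{gkz}, Chapter 3). Let
$L_0,\ldots,L_N$ be globally generated line bundles on $P$, such that the
intersection numbers $d_i=\prod_{j\neq i}L_j$ are positive. Consider the
variety of pairs $(p,s)$, where $s\in\bigoplus_iH^0(P,L_i)$ and $s(p)=0$. The
push-forward of its fundamental cycle to $\bigoplus_iH^0(P,L_i)$ is a divisor,
and the resultant is an equation of this divisor. It is homogeneous of degree
$d_i$ on $H^0(P,L_i)$, and it vanishes precisely on the tuples having a common
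zero. If a connected semisimple group acts on $P$ and on the $L_i$, then the
resultant is invariant.

\begin{lemma}\label{replace}
Let $M$ be a very ample line bundle such that $(J^1L)^{\vee}\otimes M$ is
globally generated, and let $R$ be the resultant of $N+1$ copies of $M$. If
$\Delta(F)\neq 0$ and $s_0,\ldots,s_N\in T_F(M)$, then
$$\ord\Delta(F)\leq\ord R(s_0,\ldots,s_N).$$
\end{lemma}

\begin{proof}
We may assume that $R(s_0,\ldots,s_N)\neq 0$. As $M$ is ample, the sections
$s_1,\ldots,s_N$ then have finitely many common zeros
$p_1,\ldots,p_k\in P(K)$. The polynomial
$\sigma\mapsto R(\sigma,s_1,\ldots,s_N)$ vanishes precisely when
$\sigma(p_j)=0$ for some $j$. Up to a nonzero factor in $K$, it is thus a
product of powers of the linear forms $\sigma\mapsto\sigma(p_j)$.

By global generation, a general $\xi_0\in H^0(P,(J^1L)^{\vee}\otimes M)$
satisfies $\ord\xi_0(j^1F)(p_j)=\ord j^1F(p_j)$ for all $j$. By
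(\ref{dominated}), replacing $s_0$ with $\xi_0(j^1F)$ does not increase the
order of the resultant. We do the same with $s_1,\ldots,s_N$ in turn, and
obtain $\xi_0,\ldots,\xi_N$ such that
$$\ord R(\xi_0(j^1F),\ldots,\xi_N(j^1F))\leq\ord R(s_0,\ldots,s_N).$$
The polynomial $G\mapsto R(\xi_0(j^1G),\ldots,\xi_N(j^1G))$ on $V$ vanishes
wherever $\Delta$ does. Since $\Delta$ is reduced, it divides this polynomial,
which proves the lemma.
\end{proof}

\section{Discriminants of Projective Varieties}

In both proofs below we start with an irreducible component of
$\Cont^m_V(\Delta)$, of codimension $c$, and we choose $F$ as in
Proposition~\ref{tangent}. By Theorem~\ref{jets}, a lower bound for $c/m$ is a
lower bound for $\lct(\Delta)$.

\begin{proof}[Proof of Theorem~\ref{flag}]
The upper bound is given by the exceptional divisor of the blow-up of the
origin in $V$.

Let $\Gamma$ be a simply connected semisimple group acting transitively on $P$.
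It acts on $L$, and $V$ is irreducible by the Borel--Weil theorem. The bundle
$(J^1L)^{\vee}\otimes L$ of first order differential operators on $L$ is an
extension of the tangent bundle by $\cO_P$. It is generated by the identity and
by the Lie algebra of $\Gamma$.

Let $T'$ be the lattice in Lemma~\ref{transfer} ii). Lemma~\ref{stable},
applied to the invariant $\Delta$, gives $G\in T'$ with
$$\ord\Delta(G)\leq\frac{(N+1)c\,\deg P^{\vee}}{\dim V}.$$
We now use Lemma~\ref{pencil} with $E=J^1L$, $W=j^1(V)$, $R=\Delta$, $w=j^1F$
and $s=j^1G$. It gives $m\leq\ord\Delta(G)$, hence the lower bound involving
$\deg P^{\vee}$.

Next, let $R$ be the resultant of $N+1$ copies of $L$. It has degree $\deg P$
in each argument. By Lemma~\ref{stable}, there are $s_0,\ldots,s_N\in T_F(L)$
with
$$\ord R(s_0,\ldots,s_N)\leq\frac{(N+1)c\,\deg P}{\dim V}.$$
The left-hand side is at least $m$ by Lemma~\ref{replace}, and this gives the
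lower bound involving $\deg P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $L=\cO_P(d)$. The dual variety is a hypersurface because $d\geq 2$. The
class of the extension $(J^1L)^{\vee}\otimes L$ of the tangent bundle by
$\cO_P$ is, up to sign, $d$ times the Atiyah class of $\cO_P(1)$. Hence the
isomorphism class of this bundle does not depend on $d$. We choose $k\geq 0$
such that its twist by $\cO_P(k)$ is globally generated, and we put
$M=\cO_P(d+k)$.

Let $\pi\colon P\to\PP^N$ be a finite linear projection. We use it to view
$W=H^0(\PP^N,\cO(d))$ as a subspace of $V$. The lattice $T=W_O\cap T_F(L)$ has
colength at most $c$ in $W_O$. Put $A=H^0(\PP^N,\cO(k))$, and let $\Res$ be the
resultant of $N+1$ forms of degree $d+k$ on $\PP^N$. The expression
$\Res(a_0s_0,\ldots,a_Ns_N)$ is a nonzero $\SL_{N+1}$-invariant polynomial in
$s_i\in W$ and $a_i\in A$, of degree $(d+k)^N$ in each of them. We apply
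Lemma~\ref{stable} with the lattices $T$ and $A_O$, and find $s_i\in T$ and
$a_i\in A_O$ such that
$$\ord\Res(a_0s_0,\ldots,a_Ns_N)\leq
\frac{(N+1)(d+k)^Nc}{\binom{N+d}{N}}.$$

Let $R$ be the resultant of $N+1$ copies of $M$ on $P$. Its restriction to the
forms pulled back from $\PP^N$ has the same zeros as the irreducible polynomial
$\Res$. Comparing degrees, we see that this restriction is a nonzero constant
times $\Res^{\deg P}$. Since $a_is_i\in T_F(M)$, Lemma~\ref{replace} gives
$$m\leq\deg P\cdot\ord\Res(a_0s_0,\ldots,a_Ns_N).$$
The inequality in the theorem follows. Its right-hand side is at least
$1/((N+1)!\,(k+1)^N\deg P)$ for every $d$.
\end{proof}

\section{Discriminants of Isolated Singularities}

We need some standard facts about isolated complete intersection
singularities, for which we refer to \cite{looijenga}, Chapters 4 and 6, and to
\cite{teissier}. Such a singularity is determined up to isomorphism by a finite
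jet of its equations. A deformation is versal if its Kodaira--Spencer map is
surjective, and any two versal deformations become isomorphic after taking
products with smooth germs. The discriminant is defined by the zeroth Fitting
ideal of the direct image of the structure sheaf of the critical scheme. This
ideal is principal and commutes with base change, and it is radical for a
versal deformation.

We first choose a global model. For $q\gg 0$, let $V$ be the space of
$r$-tuples of polynomials of degree at most $q$ in $x_1,\ldots,x_n$. We view
them also as forms of degree $q$ in $x_0,\ldots,x_n$. Let $U\subset V$ be the
open set of tuples whose restrictions to the hyperplane $x_0=0$ define there a
smooth, possibly empty, subscheme of codimension $r$. We fix a sufficiently
high jet of the equations of $X_0$ and choose the remaining coefficients to be
general. By Bertini's theorem, we get $f\in U$ which defines a subscheme of
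$\PP^n$ with only one singular point, at the origin. The singularity is
isomorphic to $X_0$, and the germ $(V,f)$ is the base of a versal deformation
of it.

Put $P=\PP^n\times\PP^{r-1}$ and $L=\cO(q,1)$. If $y_1,\ldots,y_r$ are the
coordinates on $\PP^{r-1}$, we identify $V$ with $H^0(P,L)$ by
$$(F_1,\ldots,F_r)\longmapsto F=\sum_jy_jF_j.$$
The section $j^1F$ vanishes at $(x,y)$ if and only if $F_j(x)=0$ for all $j$
and $\sum_jy_j\,dF_j(x)=0$. Hence the germ at $f$ of the cone over $P^{\vee}$
is $D$. In particular, $P^{\vee}$ is a hypersurface and
$$\lct_0(D)=\lct_f(\Delta)\geq\lct(U,\Delta).$$

\begin{proof}[Proof of Theorem~\ref{local}]
We begin with the lower bound. Consider an irreducible component of
$\Cont^m_U(\Delta)$, of codimension $c$, and choose $F$ as in
Proposition~\ref{tangent}. Put
$$L'=\cO(q,0),\qquad L''=\cO(q-1,1),\qquad
E=(L')^{\oplus r}\oplus(L'')^{\oplus n}.$$
The rank of $E$ is $n+r=\dim P+1$. Let $R$ be the resultant of its summands.
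It is invariant under $\SL_{n+1}\times\SL_r$, which acts irreducibly on
$H^0(P,L')$ and on $H^0(P,L'')$. Its degrees on the summands of the two kinds
are
$$d'=(L')^{r-1}\cdot(L'')^n=\binom{n}{r-1}q^{r-1}(q-1)^{n-r+1},$$
$$d''=(L')^r\cdot(L'')^{n-1}=\binom{n-1}{r-1}q^r(q-1)^{n-r}.$$

Consider the linear map $w\colon V\to H^0(P,E)$ given by
$$w(G)=\Bigl(G_1,\ldots,G_r,\frac{\partial G}{\partial x_1},\ldots,
\frac{\partial G}{\partial x_n}\Bigr).$$
Every zero of $j^1G$ is a zero of $w(G)$. Therefore $\Delta$ divides
$R\circ w$, and
\begin{equation}\label{divides}
m\leq\ord R(w(F)).
\end{equation}
On the open set $x_0\neq 0$, the components of $w(F)$ generate $\fa_F$. Since
$F(0)\in U$, neither $w(F)$ nor $j^1F$ has a zero on $\{x_0=t=0\}$. All closed
points of $P_O$ lie in $\{t=0\}$, so the zero scheme of $w(F)$ is defined by
$\fa_F$.

By Lemma~\ref{transfer} i), both $T_F(L')$ and $T_F(L'')$ have colength at most
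$c$. We apply Lemma~\ref{stable} to $r$ copies of the first lattice and $n$
copies of the second. Together with Lemma~\ref{pencil} and (\ref{divides}),
this gives
$$m\leq c\left(\frac{rd'}{h^0(L')}+\frac{nd''}{h^0(L'')}\right).$$
We have $h^0(L')=\binom{n+q}{n}>q^n/n!$ and
$h^0(L'')=r\binom{n+q-1}{n}\geq rq^n/n!$. The expression in parentheses is
therefore strictly less than
$$n!\left(r\binom{n}{r-1}+\frac{n}{r}\binom{n-1}{r-1}\right)
=\frac{n!}{r}\binom{n}{r-1}\bigl(n+1+r(r-1)\bigr),$$
where we used $n\binom{n-1}{r-1}=(n-r+1)\binom{n}{r-1}$. The lower bound now
follows from Theorem~\ref{jets}.

Suppose next that the equations of $X_0$ vanish to order at least $d$. We may
assume that the same holds for $f$, and that $q\geq d$. Let $v$ be the monomial
valuation on $V$ which gives weight $w_{\alpha}=\max\{d-|\alpha|,0\}$ to the
coefficient of $x^{\alpha}$ in each of the $r$ polynomials. Its center is a
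linear space containing $f$. Its log discrepancy is the sum of the weights,
namely $r\binom{n+d}{n+1}$. Hence
\begin{equation}\label{upper}
\lct_f(\Delta)\leq r\binom{n+d}{n+1}\Big/v(\Delta).
\end{equation}

We have $v(\Delta)=\ord\Delta(F)$, where
$F_j=\sum_{\alpha}c_{j\alpha}t^{w_{\alpha}}x^{\alpha}$ and the $c_{j\alpha}$
are general complex numbers. We may choose them such that $F(0)$ is close to
$f$. Let $Z\subset\CC^{n+1}$ be the scheme defined by $F_1,\ldots,F_r$ and by
the $r\times r$ minors of $(\partial F_j/\partial x_i)$. By the description of
the discriminant as a Fitting ideal, $\ord\Delta(F)$ is at least the length of
$Z$ at the origin.

The initial forms of the $F_j$ are general forms of degree $d$ in $(x,t)$. Let
$Z_0$ be the scheme obtained from them in the same way. They define a smooth
scheme of codimension $r$ in the hyperplane $t=1$, and also in the hyperplane
$t=0$ away from the origin. Thus $Z_0$ is supported at the origin. It is a
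determinantal subscheme of the expected codimension in a complete intersection
of degree $d^r$, so its length is
$$\binom{n}{r-1}\,d^r(d-1)^{n+1-r}.$$
The equations $\epsilon^{-d}F_j(\epsilon x,\epsilon t)$ define a deformation of
$Z_0$ with fibers $\epsilon^{-1}Z$. Near the origin it is finite and
Cohen--Macaulay, hence flat. For small $\epsilon\neq 0$, the origin is the only
point of $\epsilon^{-1}Z$ in the unit ball. Therefore $Z$ and $Z_0$ have the
same length at the origin, and (\ref{upper}) gives the required bound. Its limit
as $d\to\infty$ is $c(n,r)$.
\end{proof}

\begin{remark}
A stable holomorphic map germ whose source has dimension at least that of the
target is a versal deformation of its central fiber. If it is not a submersion,
Theorem~\ref{local} bounds the threshold of its set of critical values in terms
of the differential alone: one takes for $n$ and $r$ the dimensions of the
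kernel and of the cokernel. When $r=1$, adding squares of new variables does not
change the discriminant. Hence $n$ may be replaced by the corank of the Hessian,
provided that this is positive.
\end{remark}

\section{Examples and Questions}

\begin{example}
For the hyperdeterminant of format $k_1\times\cdots\times k_p$, we have
$\dim V=\prod_ik_i$ and $N=\sum_ik_i-p$. Theorem~\ref{flag} determines its
threshold up to the factor $\sum_ik_i-p+1$.

For the format $2\times\cdots\times 2$, the bound involving $\deg P=p!$ gives
more. The degrees $\delta_p$ of these hyperdeterminants have exponential
generating function $e^{-2z}(1-z)^{-2}$ (see \cite{gkz}, Chapter 14), so that
$\delta_p\sim e^{-2}(p+1)!$. We get
$$\frac{2^p}{(p+1)!}\leq\lct(\Delta)\leq(e^2+o(1))\frac{2^p}{(p+1)!}.$$
\end{example}

\begin{example}
Let $\Delta$ be the discriminant of $r$ forms of degree $q\geq 2$ on $\PP^n$,
where $1\leq r\leq n$, normalized to have integer coefficients. Here
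$\deg P=\binom{n+r-1}{n}q^n$, and Theorem~\ref{flag} gives
$$\lct(\Delta)\geq\frac{r\binom{n+q}{n}}{(n+r)\binom{n+r-1}{n}q^n}
>\gamma,\qquad\text{where }\gamma=\frac{r!}{(n+r)!}.$$
By the change of variable formula on a log resolution defined over
${\mathbb Q}$, the function $|\Delta|_p^{-\gamma}$ is locally integrable over
${\mathbb Q}_p$ for every prime $p$. Consequently, the proportion of systems
modulo $p^m$ whose discriminant vanishes is $O(p^{-\gamma m})$ as
$m\to\infty$. The exponent does not depend on the degree $q$.
\end{example}

\begin{question}
Is $\lct_0(D)>c(n,r)$ also when $r\geq 2$? By Theorem~\ref{local}, no larger
constant is possible. The loss in our proof comes from the bound $c$ for the
colength of $T_F(L')$. If this colength is at most $c/r$, the same computation
gives the constant $c(n,r)$.
\end{question}

\begin{question}
In Theorem~\ref{general}, does $\lct(\Delta_d)$ tend to $1/(N+1)!$ for every
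$P$? Our lower bound tends to this number divided by $\deg P$.
\end{question}

\end{document}
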